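# How to Validate Bookings in Gas Networks with a Few Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A booking in a gas network allows each customer to inject or withdraw any amount up to an agreed limit. It is feasible if every balanced combination of such amounts can be transported within the pressure bounds. For the standard nonlinear model of passive networks, feasibility is known to be decidable in polynomial time on trees and on a single cycle, and to be coNP-hard in general. What happens in between?

Our main result is a polynomial-time algorithm for every fixed number of cycles. On an $n$-vertex network of cycle rank $k$, it decides feasibility exactly with $n^{O(k)}$ arithmetic operations. The linear exponent is optimal under the Exponential Time Hypothesis, and deciding infeasibility is W[1]-hard parameterized by $k$.

We also treat networks with many cycles. If every block has bounded cycle rank, then the worst-case potential differences can be computed to $p$ bits in time polynomial in $p$ and the input length. On cactus networks, the exact problem is polynomial-time equivalent to the Sum of Square Roots problem.

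## 1 Introduction

In the European entry-exit system, the trading of gas is separated from its transport. Traders first *book* capacities at the entries and exits of a network. Later they *nominate* the amounts that they will inject and withdraw. The operator must be able to serve every balanced nomination within the booked capacities, so a single booking is a promise about infinitely many load scenarios [11, 12].

In a passive network, the operator cannot choose how the gas is routed. Let $G=(V,E)$ be a connected graph whose edges are oriented arbitrarily and have *resistances* $r_e>0$. Let $b\in\mathbb R^V$ be a vector of loads with sum zero, where positive loads are injections. A *state* for $b$ consists of flows $q\in\mathbb R^E$ and potentials $\pi\in\mathbb R^V$ such that

$$
\sum_{e=(v,w)}q_e-\sum_{e=(w,v)}q_e=b_v\quad(v\in V),
\qquad
\pi_v-\pi_w=r_e\,q_e|q_e|\quad(e=(v,w)\in E).
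\tag{1}
$$

The potentials are squared pressures, and the second equation is the Weymouth law. Given an interval $[l_v,u_v]$ for each vertex, a *nomination* is a vector $b$ with $l\le b\le u$ and $\sum_v b_v=0$. We study the following problem.

> **Booking Feasibility**
>
> *Input.* A connected graph $G$ with positive resistances and, for each vertex $v$, a load interval $[l_v,u_v]$ and potential bounds $0<\pi_v^-\le\pi_v^+$. Each vertex is an entry ($l_v=0$), an exit ($u_v=0$), or an inner vertex ($l_v=u_v=0$).
>
> *Question.* Does every nomination have a state with $\pi^-\le\pi\le\pi^+$?

The loads determine the potentials up to a common additive constant. The problem therefore amounts to bounding, for each pair $s,t$ of vertices, the *worst-case drop* $\Delta(s,t)$, which is the largest value of $\pi_s-\pi_t$ over all nominations [12].

Once there are cycles, *the drop need not be monotone or convex in the loads*. Consider the cycle formed by the paths $s,v,t$ and $s,w,t$. Give the edges $sv$ and $wt$ resistance $2$ and the other two edges resistance $1$. Let $s$ inject and $t$ withdraw $2$ units, and let $v$ inject and $w$ withdraw $y\in[0,10]$ units. The edges $sv$ and $wt$ then carry $1-y/2$, and the other two carry $1+y/2$. The drop $\pi_s-\pi_t$ equals $3$ for $y=0$ and $4$ for $y=10$, but it equals $8$ for $y=6$. An algorithm must thus handle loads strictly inside their intervals, and it cannot fix the flow directions in advance.

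### 1.1 Our results

Booking Feasibility is solvable in polynomial time on trees [12, 15] and on a single cycle [13], and it is coNP-hard in general [16]. To our knowledge, its complexity was open already for networks with two cycles and for cactus networks. We settle both cases.

The *cycle rank* of a connected graph with $n$ vertices and $m$ edges is $m-n+1$. We write $L$ for the binary encoding length of a rational input.

**Theorem 1.** *For $k\ge1$, Booking Feasibility on networks of cycle rank at most $k$ can be decided with $n^{O(k)}$ arithmetic operations. On rational input, $n^{O(k)}\operatorname{poly}(L)$ bit operations suffice, and on no-instances the algorithm returns a violating nomination with real algebraic entries.*

The algorithm extends to piecewise polynomial pipe laws and to resistances that are only known to lie in intervals (Corollary 1). Our second result shows that the exponent has the right order.

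**Theorem 2.** *The complement of Booking Feasibility is W[1]-hard parameterized by the cycle rank $k$, even on networks that consist of internally disjoint $s$-$t$-paths with pendant vertices. Unless the Exponential Time Hypothesis fails, the problem has no algorithm with running time $f(k)L^{o(k)}$ for any function $f$.*

All cycles of these hard instances lie in one *block*, that is, one maximal connected subgraph without a cut vertex of its own. Cycles in different blocks are much easier to handle.

**Theorem 3.** *Let $k\ge1$, and suppose that every block has cycle rank at most $k$. On rational input, each $\Delta(s,t)$ can be computed with additive error at most $2^{-p}$ using $n^{O(k)}\operatorname{poly}(L,p)$ bit operations.*

For fixed $k$, this decides feasibility in polynomial time unless some worst-case drop is closer to its bound than $2^{-\operatorname{poly}(L)}$. Our last result explains the exception. A *cactus* is a connected graph whose blocks are edges or cycles. In the problem *Sum of Square Roots*, we are given integers $c_i$ and positive integers $a_i$, and ask whether $\sum_i c_i\sqrt{a_i}\le0$.

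**Theorem 4.** *Booking Feasibility on cacti is solvable in polynomial time with an oracle for Sum of Square Roots. Conversely, Sum of Square Roots has a polynomial-time many-one reduction to Booking Feasibility on cacti whose blocks are triangles.*

Whether sums of square roots can be compared in polynomial time has been open since the 1970s [9]. The problem lies in the counting hierarchy [2] and is not known to be NP-hard.

### 1.2 Prior work on bookings and potential-based flows

**Bookings.** Labbé, Plein, and Schmidt [12] characterize feasible bookings by worst-case drops and give polynomial-time algorithms for linear pipe laws and for trees. Trees are also treated by Robinius et al. [15]. The work closest to ours is that of Labbé, Plein, Schmidt, and Thürauf [13]. They analyze worst-case nominations on a single cycle, reduce to polynomial systems of constant dimension, and solve these by real algebraic geometry. We follow the same plan, with a structural argument that applies to every graph. Thürauf [16] proves coNP-hardness by a reduction from Partition.

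**Uncertain data.** Worst-case drops also occur as subproblems in robust network design [17]. Vuffray, Misra, and Chertkov [18] use monotonicity to reduce interval uncertainty to two extreme scenarios in a model where vertices of prescribed potential absorb the imbalance. Nominations must balance by themselves, so that reduction does not apply to bookings. Aßmann, Liers, Stingl, and Vera [3] study uncertain resistances. They solve trees by linear programming and treat networks with one cycle by a case distinction on flow directions followed by semidefinite relaxations. See [14] for a survey.

**Tools.** Computing the sensitivities of a network from an auxiliary linear network is the adjoint method of circuit theory [7]. Our algebraic step enumerates the sign conditions of affine functions and solves a polynomial system on each resulting region [4]. Bentert, Fomin, Golovach, and Ramanujan [5] use these two stages for shortest-path metrics with a few variable edge weights.

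### 1.3 Our methods

**Worst-case nominations.** Suppose first that the pipe laws are smooth with positive derivatives. The gradient of $\pi_s-\pi_t$ with respect to the loads is then the voltage $\lambda$ of a unit current from $s$ to $t$ in a linear resistor network on $G$. At an optimum there is a threshold $\mu$ such that vertices with $\lambda_v>\mu$ take their largest load and vertices with $\lambda_v<\mu$ take their smallest.

Many vertices could have voltage exactly $\mu$. To prevent this, we perturb the objective so that a small current enters at every vertex other than $t$. Along a path of degree-two vertices, the voltage then first rises and then falls, and it meets the threshold at most twice. After pendant trees are removed, the network consists of $O(k)$ such paths. This leaves $n^{O(k)}$ patterns, each with only $O(k)$ undetermined loads. The patterns depend only on the graph, so they survive when the smoothing and the perturbation tend to zero.

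**Testing a pattern.** Every flow is an affine function of the undetermined loads and the flows on $k$ edges. Hence only $n^{O(k)}$ combinations of flow directions occur. For each of them, (1) becomes a quadratic system in $O(k)$ variables.

**Blocks and cacti.** Without the perturbation, the voltage decreases from block to block on the way from $s$ to $t$. The threshold therefore falls into a single block, and all loads outside it are fixed. In a cactus, each remaining cycle contributes one square root. Conversely, a triangle can be made to contribute any square root with either sign.

**Hardness.** We encode a set of integers by a path on which the flow rises to a peak and then falls. We choose the resistances so that the drop is largest exactly when the peak sits at one of the given integers. We then join several such paths in parallel. The bookings at their common ends prescribe the sum of the peak positions.

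## 2 Preliminaries

Graphs are simple and connected and have $n\ge2$ vertices. We write $b(S)=\sum_{v\in S}b_v$ and $\mathbf 1_v$ for the unit vector of a vertex $v$. Our algorithms allow arbitrary intervals $[l_v,u_v]$, provided that the polytope $\mathcal N$ of nominations is nonempty. Our reductions produce only entries, exits, and inner vertices.

**Laws and states.** A *law* is a continuous, strictly increasing bijection $\varphi\colon\mathbb R\to\mathbb R$ with $\varphi(0)=0$. It is *smooth* if it has a continuous and everywhere positive derivative. We allow the second equation of (1) to be replaced by $\pi_v-\pi_w=\varphi_e(q_e)$ for laws $\varphi_e$. Reversing an edge replaces its law by $q\mapsto-\varphi_e(-q)$, so we may reorient edges freely. The Weymouth law is unchanged by reversal.

Every load vector with sum zero has a state, which is unique up to adding a constant to $\pi$ [8]. Indeed, $q$ is the minimizer of the strictly convex and coercive function $\sum_e\int_0^{q_e}\varphi_e$ under flow conservation, and $\pi$ is the vector of Lagrange multipliers.

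For fixed $s\ne t$, we normalize $\pi_t=0$ and write $\pi(b)$ for the potentials. We put $\delta(b)=\pi_s(b)$ and $\Delta(s,t)=\max_{b\in\mathcal N}\delta(b)$. We verify in Section 3.1 that the maximum is attained.

**Lemma 1** ([12])**.** *A booking is feasible if and only if $\Delta(s,t)\le\pi_s^+-\pi_t^-$ for all $s\ne t$.*

*Proof.* A vector $\pi$ can be shifted into the bounds if and only if $\max_t(\pi_t^--\pi_t)\le\min_s(\pi_s^+-\pi_s)$. Apply this to every nomination. ∎

Put $Q=\sum_v\max\{|l_v|,|u_v|\}$ and $M=\sum_e\max\{|\varphi_e(Q)|,|\varphi_e(-Q)|\}$.

**Lemma 2.** *Let $(q,\pi)$ be a state for $b\in\mathcal N$.*

1. *All flows have absolute value at most $Q$, and all potential differences have absolute value at most $M$.*
2. *Let $(q',\pi')$ be a state for $b$ under laws $\psi_e$ with $|\psi_e-\varphi_e|\le\eta$ on $[-Q,Q]$. Then any two entries of $\pi-\pi'$ differ by at most $(n-1)\eta$.*

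*Proof.* Suppose that an edge carries positive flow from $v$ to $w$, and let $S=\{x:\pi_x\ge\pi_v\}$. Then $w\notin S$, and every edge between $S$ and its complement carries flow out of $S$. These flows sum to $b(S)\le Q$. This bounds the flows, and summing along a path bounds the potential differences.

For the second claim, let $h=\pi-\pi'$, let $\alpha>\beta$ be consecutive values of $h$, and let $S=\{x:h_x\ge\alpha\}$. Both flows send a net amount $b(S)$ out of $S$. Hence some edge $e=(v,w)$, oriented out of $S$, has $q_e\le q'_e$. It follows that

$$\alpha-\beta\le h_v-h_w=\varphi_e(q_e)-\psi_e(q'_e)\le\varphi_e(q'_e)-\psi_e(q'_e)\le\eta .$$

There are at most $n-1$ such gaps. ∎

In our reductions, we use the potential bounds to *isolate* one pair $s,t$ with a given bound $\theta\ge0$. Set $\pi_t^-=M+1$ and $\pi_s^+=M+1+\theta$. Set all other lower bounds to $1$ and all other upper bounds to $2M+1+\theta$. Every other ordered pair may then have a drop of $M$. By Lemmas 1 and 2, the booking is feasible if and only if $\Delta(s,t)\le\theta$.

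**Lemma 3.** *Suppose that $U\subseteq V\setminus\{s,t\}$ has exactly one neighbor $w$ outside $U$. Then $\Delta(s,t)$ does not change if we delete $U$ and replace the interval of $w$ by $[l_w+l(U),\,u_w+u(U)]$.*

*Proof.* In every state, the net flow from $U$ to $w$ is $b(U)$. The restriction of the state to $G-U$ is thus a state in which $w$ has load $b_w+b(U)$. The load vectors obtained in this way are exactly the nominations of the new instance. ∎

We call this operation *merging $U$ into $w$*.

**Real algebraic computation.** An arithmetic operation is an exact field operation or comparison. The *sign condition* of a point, with respect to a list of polynomials, is the vector of their signs at that point. We use the algorithms for sampling and quantifier elimination in the following form.

**Lemma 4** ([4, Chapters 13 and 14])**.** *Consider $h$ polynomials of degree at most $D$ in $d$ variables. Each of the following tasks takes $(hD+2)^{O(d)}$ arithmetic operations. For integer coefficients of bit length at most $\tau$, each takes $(hD+2)^{O(d)}\operatorname{poly}(\tau)$ bit operations.*

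1. *List all sign conditions of points in $\mathbb R^d$, with a real algebraic point for each.*
2. *Given a system $S(x,\theta)$ of equations and inequalities in these polynomials, where $\theta$ is one variable, compute a quantifier-free formula in $\theta$ that is equivalent to $\exists x\,S(x,\theta)$ and whose polynomials have degree $(D+1)^{O(d)}$.*

## 3 The structure of worst-case nominations

In this section we fix $s\ne t$ and allow arbitrary laws. We first derive an optimality condition for smooth laws. We then use it to determine all but $O(k)$ loads.

### 3.1 A threshold condition

For positive *conductances* $\sigma_e$, let $\Lambda_\sigma$ be the Laplacian, given by $(\Lambda_\sigma\lambda)_v=\sum_{vw\in E}\sigma_{vw}(\lambda_v-\lambda_w)$. We call $\sigma_{vw}(\lambda_v-\lambda_w)$ the *current* from $v$ to $w$.

**Lemma 5.** *If all laws are smooth, then $\pi(b)$ is continuously differentiable. Moreover, let $\xi\in\mathbb R^V$ have sum zero, and let $b$ maximize $\langle\xi,\pi(b)\rangle$ over $\mathcal N$. Then there are positive conductances $\sigma$, a vector $\lambda$ with $\Lambda_\sigma\lambda=\xi$, and a number $\mu$ such that*

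$$
\lambda_v>\mu\ \Longrightarrow\ b_v=u_v,
\qquad
\lambda_v<\mu\ \Longrightarrow\ b_v=l_v .
\tag{2}
$$

*Proof.* Potentials determine flows by $q_{(v,w)}=\varphi_{(v,w)}^{-1}(\pi_v-\pi_w)$, and flows determine loads. This gives a continuously differentiable bijection from the potentials with $\pi_t=0$ to the load vectors with sum zero. Its derivative is $\Lambda_\sigma$ with $\sigma_e=1/\varphi_e'(q_e)$. Since $G$ is connected, this is an isomorphism between the two spaces. The first claim follows from the inverse function theorem.

Take $\sigma$ at the maximizer $b$, and let $\lambda$ solve $\Lambda_\sigma\lambda=\xi$. If the loads move in a direction $\dot b$ with sum zero, the potentials move in a direction $\dot\pi$ with $\Lambda_\sigma\dot\pi=\dot b$. As $\Lambda_\sigma$ is symmetric, the objective changes at the rate $\langle\xi,\dot\pi\rangle=\langle\lambda,\dot b\rangle$.

Whenever $b_v<u_v$ and $b_w>l_w$, the direction $\mathbf 1_v-\mathbf 1_w$ is feasible, and optimality gives $\lambda_v\le\lambda_w$. We can therefore choose $\mu$ such that $\lambda_v\le\mu$ whenever $b_v<u_v$, and $\mu\le\lambda_w$ whenever $b_w>l_w$. This is (2). ∎

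The Weymouth law is not smooth in our sense, because its derivative vanishes at zero. For any law and $\varepsilon>0$, define

$$
\varphi_e^\varepsilon(q)=\varepsilon q+\frac1\varepsilon\int_0^\varepsilon\bigl(\varphi_e(q+y)-\varphi_e(y)\bigr)\,dy .
$$

Its derivative is $\varepsilon+(\varphi_e(q+\varepsilon)-\varphi_e(q))/\varepsilon>\varepsilon$, so it is a smooth law. As $\varepsilon\to0$, it converges to $\varphi_e$ uniformly on $[-Q,Q]$. By Lemma 2, the corresponding potentials $\pi^\varepsilon(b)$ converge to $\pi(b)$ uniformly on $\mathcal N$. In particular, $\delta$ is continuous and attains its maximum.

We pass to the limit with the following observation.

**Lemma 6.** *Let $\mathcal F\subseteq\mathcal N$ be closed, and let functions $f_\varepsilon$ converge to $\delta$ uniformly on $\mathcal N$. If each $f_\varepsilon$ attains its maximum over $\mathcal N$ in $\mathcal F$, then so does $\delta$.*

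*Proof.* Uniform convergence gives $\max_{\mathcal F}\delta=\lim\max_{\mathcal F}f_\varepsilon=\lim\max_{\mathcal N}f_\varepsilon=\max_{\mathcal N}\delta$. ∎

### 3.2 Threads and patterns

Let $G$ have cycle rank at most $k$. As long as some vertex outside $\{s,t\}$ has degree one, merge it into its neighbor. This preserves the cycle rank and $\Delta(s,t)$. We call the resulting network *pruned*.

The *branch vertices* of a pruned network are $s$, $t$, and the vertices of degree at least three. We have $\sum_v(\deg v-2)\le2k-2$. The vertices $s$ and $t$ contribute at least $-1$ each, and all other contributions are nonnegative. Hence there are at most $2k+2$ branch vertices.

A *thread* is a path whose ends are branch vertices and whose interior vertices are not. We allow its two ends to coincide. The threads partition the edges. Replacing each thread by one edge preserves the cycle rank, so there are at most $(k-1)+(2k+2)=3k+1$ threads. We orient each thread from one end to the other.

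A *pattern* labels every vertex with $\mathsf L$ (lower), $\mathsf U$ (upper), or $\mathsf F$ (free). All branch vertices must be free, and the labels along the interior of each thread must form a word

$$
\mathsf L^{a}\,\mathsf F^{i}\,\mathsf U^{c}\,\mathsf F^{j}\,\mathsf L^{d}
\qquad\text{with } a,c,d\ge0 \text{ and } i,j\in\{0,1\}.
\tag{3}
$$

On a given thread, the word is determined by $a,i,c,j$. There are thus at most $(4n^2)^{3k+1}$ patterns, and each has at most $8k+4$ free vertices. A nomination *follows* a pattern if $b_v=l_v$ at all vertices labeled $\mathsf L$ and $b_v=u_v$ at all vertices labeled $\mathsf U$.

**Proposition 1.** *In a pruned network with arbitrary laws, $\Delta(s,t)$ is attained by a nomination that follows a pattern.*

*Proof.* For $\varepsilon>0$, put

$$\xi^\varepsilon=\mathbf 1_s-\mathbf 1_t+\varepsilon\sum_{v\in V}(\mathbf 1_v-\mathbf 1_t),
\qquad
f_\varepsilon(b)=\langle\xi^\varepsilon,\pi^\varepsilon(b)\rangle .$$

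The functions $f_\varepsilon$ converge to $\delta$ uniformly on $\mathcal N$, and the nominations that follow a pattern form a closed set. By Lemma 6, it suffices to show that a maximizer $b$ of $f_\varepsilon$ follows a pattern.

Take $\sigma,\lambda,\mu$ from Lemma 5. Label each branch vertex $\mathsf F$. Label each other vertex $\mathsf L$, $\mathsf F$, or $\mathsf U$ according to whether $\lambda_v$ is below, equal to, or above $\mu$. By (2), the loads agree with these labels. It remains to verify (3).

Consider a thread $v_0,\dots,v_{h+1}$, and let $I_i$ be the current from $v_i$ to $v_{i+1}$. At each interior vertex $v_i$, the equation $\Lambda_\sigma\lambda=\xi^\varepsilon$ reads $I_i-I_{i-1}=\varepsilon$. The currents are therefore strictly increasing along the thread. Since $I_i$ has the sign of $\lambda_{v_i}-\lambda_{v_{i+1}}$, the values of $\lambda$ first increase strictly, then stay constant for at most one step, and then decrease strictly. Any of these phases may be absent.

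Consequently, the interior vertices with $\lambda_v>\mu$ are consecutive. If there are any, then a vertex with $\lambda_v=\mu$ can only directly precede or directly follow them. If there are none, then $\lambda_v=\mu$ holds for at most two interior vertices, and these are consecutive. In both cases the word has the form (3). ∎

## 4 An exact algorithm for networks of fixed cycle rank

We return to the Weymouth law and express the condition $\Delta(s,t)>\theta$ with few variables. We keep $\theta$ as a variable for later use in Section 6.

**Lemma 7.** *Let $G$ have cycle rank at most $k$, where $k\ge1$, and let $s\ne t$. With $n^{O(k)}$ arithmetic operations, one can construct systems $S_1(x,\theta),\dots,S_N(x,\theta)$ such that, for every real $\theta$,*

$$\Delta(s,t)>\theta\iff\text{some } S_i(x,\theta)\text{ has a real solution }x .$$

*Each system consists of $O(n^2)$ polynomial equations and inequalities of degree at most two, and $x$ has at most $11k+6$ coordinates. On rational input, the construction takes $n^{O(k)}\operatorname{poly}(L)$ bit operations, and the coefficients have bit length $\operatorname{poly}(L)$.*

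*Proof.* Prune the network and fix a spanning tree. For each pattern, let $x$ consist of the loads of the free vertices, the flows on the edges outside the tree, and the potentials of the branch vertices. These are at most $(8k+4)+k+(2k+2)$ variables. The pattern fixes all other loads.

Flow conservation at the vertices other than $t$ determines the flow on each tree edge. Thus the flow on every edge $e$ is an affine function $q_e(x)$. If the loads sum to zero, conservation also holds at $t$.

Use Lemma 4 to list the sign conditions $\chi\in\{-1,0,1\}^E$ of the functions $q_e(x)$. For each pattern and each $\chi$, form the system with the following constraints.

1. The free loads lie in their intervals, and the sum of all loads is zero.
2. For each edge $e$, the sign of $q_e(x)$ is $\chi_e$.
3. For each thread $P$, oriented from $v$ to $w$, we have $\pi_v-\pi_w=\sum_{e\in P}r_e\,\chi_e\,q_e(x)^2$.
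4. We have $\pi_s-\pi_t>\theta$.

Under the second constraint, $\chi_eq_e(x)^2=q_e(x)|q_e(x)|$. The third constraint then says that the potentials of the branch vertices extend along the threads to a state. Every solution therefore gives a nomination with drop greater than $\theta$. Conversely, if $\Delta(s,t)>\theta$, then the nomination from Proposition 1 and its state solve the system for their pattern and their flow signs.

There are $n^{O(k)}$ patterns, and listing the sign conditions takes $n^{O(k)}$ operations for each. The coefficients of $q_e(x)$ are small integers or signed sums of interval endpoints. This gives the bit bounds. ∎

**Theorem 1** (restated)**.** *For $k\ge1$, Booking Feasibility on networks of cycle rank at most $k$ can be decided with $n^{O(k)}$ arithmetic operations. On rational input, $n^{O(k)}\operatorname{poly}(L)$ bit operations suffice, and on no-instances the algorithm returns a violating nomination with real algebraic entries.*

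*Proof.* For each ordered pair $s\ne t$, construct the systems of Lemma 7, substitute $\theta=\pi_s^+-\pi_t^-$, and test each system using Lemma 4. By Lemma 1, the booking is feasible if and only if none of them has a solution. There are $n^{O(k)}$ systems, each with $O(n^2)$ polynomials of degree at most two in $O(k)$ variables. This gives the arithmetic bound. Clearing denominators keeps the coefficients of polynomial length and gives the bit bound.

If a system has a solution, Lemma 4 returns a real algebraic one, which describes a violating nomination of the pruned network. Each of its loads lies in a sum of original intervals. Start these original loads at their lower bounds and raise them one at a time until the required sum is reached. By the proof of Lemma 3, the resulting nomination has the same drop. ∎

The patterns do not depend on the laws. We can therefore allow the laws themselves to be uncertain. This covers the interval resistances studied in [3], even together with uncertain loads.

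**Corollary 1.** *Suppose that edge $e$ has the law $r_e\psi_e$, where $r_e$ ranges over a given interval $[r_e^-,r_e^+]$ with $r_e^->0$, and $\psi_e$ is a piecewise polynomial law with at most $K$ pieces of degree at most $D$. For rational data and cycle rank at most $k$, where $k\ge1$, one can decide with $(nKD)^{O(k)}\operatorname{poly}(L)$ bit operations whether the booking is feasible for all choices of the resistances.*

*Proof.* If some choice of resistances has $\Delta(s,t)>\theta$, then Proposition 1, applied to that choice, gives a witness that follows a pattern. We use the variables from Lemma 7, but list the sign conditions of all functions $q_e(x)-z$, where $z$ is zero or a breakpoint of $\psi_e$.

On each resulting region, $\psi_e(q_e(x))$ is a polynomial of known sign. The smallest and largest values of $r_e\psi_e(q_e(x))$ over the interval of $r_e$ are thus polynomials $f_e^-(x)$ and $f_e^+(x)$. Replace the equation for each thread $P$ by

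$$\sum_{e\in P}f_e^-(x)\le\pi_v-\pi_w\le\sum_{e\in P}f_e^+(x).$$

These inequalities hold exactly when some admissible resistances on $P$ produce the difference $\pi_v-\pi_w$. The threads are edge-disjoint, so their resistances can be chosen independently. Lemma 4 gives the stated bound. ∎

## 5 Networks whose blocks have fixed cycle rank

Fix $s\ne t$, and let $B_1,\dots,B_g$ be the blocks whose edges an $s$-$t$-path uses, in order. Every component of the rest of the graph has exactly one neighbor in these blocks, and we merge it into that neighbor. We may thus assume that $G=B_1\cup\dots\cup B_g$. Put $w_0=s$ and $w_g=t$, and let $w_i$ be the common vertex of $B_i$ and $B_{i+1}$ for $0<i<g$.

**Lemma 8.** *Let $\Lambda_\sigma\lambda=\mathbf 1_s-\mathbf 1_t$ for positive conductances $\sigma$. On $B_i$, the function $\lambda$ has its unique maximum at $w_{i-1}$ and its unique minimum at $w_i$.*

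*Proof.* By conservation, the edges of $B_i$ carry a unit current from $w_{i-1}$ to $w_i$. Let $v$ minimize $\lambda$ on $B_i$. No edge of $B_i$ carries positive current out of $v$, so $v\ne w_{i-1}$. If also $v\ne w_i$, then the net current at $v$ is zero, and all neighbors of $v$ in $B_i$ are minimizers as well. Since $B_i-w_i$ is connected, repeating this argument makes $w_{i-1}$ a minimizer, a contradiction. The claim about the maximum is symmetric. ∎

For $1\le j\le g$, let $\mathcal N_j$ be the set of nominations such that

- $b_v=u_v$ for all vertices of $B_1,\dots,B_{j-1}$ outside $B_j$, and
- $b_v=l_v$ for all vertices of $B_{j+1},\dots,B_g$ outside $B_j$.

We can test whether $\mathcal N_j$ is empty by summing interval endpoints.

A nomination induces loads on $B_i$, obtained by merging the earlier blocks into $w_{i-1}$ and the later blocks into $w_i$. These loads determine $\pi_{w_{i-1}}-\pi_{w_i}$. Let $b$ range over a nonempty set $\mathcal N_j$. For $i\ne j$, the induced loads are fixed at all vertices of $B_i$ except the cut vertex facing $B_j$, and the last load is then fixed by balance. For $i=j$, the induced loads range over all nominations of $B_j$, where the intervals of $w_{j-1}$ and $w_j$ are shifted by the fixed loads merged into them.

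In both cases, let $\Delta_{ij}$ be the worst-case drop from $w_{i-1}$ to $w_i$ in this instance on $B_i$.

**Lemma 9.** *We have $\displaystyle\Delta(s,t)=\max_{j\,:\,\mathcal N_j\ne\emptyset}\ \sum_{i=1}^g\Delta_{ij}$.*

*Proof.* The drop from $s$ to $t$ is the sum of the drops across the blocks, and only the $j$th of them varies on $\mathcal N_j$. Hence $\sum_i\Delta_{ij}$ is the maximum of $\delta$ over $\mathcal N_j$. By Lemma 6, it suffices to show that, for smooth laws, a maximizer $b$ of the drop lies in some $\mathcal N_j$.

Apply Lemma 5 with $\xi=\mathbf 1_s-\mathbf 1_t$. Let $j\ge1$ be the least index with $\lambda_{w_j}\le\mu$, or let $j=g$ if there is none. If $j>1$, then Lemma 8 gives $\lambda_v\ge\lambda_{w_{j-1}}>\mu$ for all vertices of the earlier blocks. If $j<g$, it gives $\lambda_v<\lambda_{w_j}\le\mu$ for all vertices of the later blocks other than $w_j$. By (2), we have $b\in\mathcal N_j$. ∎

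**Theorem 3** (restated)**.** *Let $k\ge1$, and suppose that every block has cycle rank at most $k$. On rational input, each $\Delta(s,t)$ can be computed with additive error at most $2^{-p}$ using $n^{O(k)}\operatorname{poly}(L,p)$ bit operations.*

*Proof.* Each of the at most $n^2$ numbers $\Delta_{ij}$ is a worst-case drop in a rational instance of cycle rank at most $k$. It lies in $[-M,M]$, and $M$ has polynomial bit length. Lemmas 4 and 7 allow us to compare it with any rational number. Binary search therefore approximates it within $2^{-p}/n$ using $\operatorname{poly}(L,p)$ comparisons. Substitute these approximations into Lemma 9. ∎

## 6 Cactus networks and sums of square roots

We first construct a triangle whose drop contains a prescribed square root.

**Lemma 10.** *Given an integer $c\ne0$ and positive integers $a$ and $A$, one can compute in polynomial time positive rational resistances for a triangle $w,v,w'$ and a rational $\alpha>0$ with the following property. If $w$ and $v$ each inject $A$ units and $w'$ withdraws $2A$ units, then $\pi_w-\pi_{w'}=\alpha+c\sqrt a$.*

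*Proof.* Let $\gamma=1/2$ if $c>0$, and let $\gamma=2$ if $c<0$. By binary search, find a rational $\beta>0$ such that $\kappa=\beta^2a-\gamma^2$ satisfies $0<\kappa<\gamma$. The admissible values of $\beta$ form an interval of length $\Omega(1/\sqrt a)$, so $O(1+\log a)$ bits suffice. The number $z=\beta\sqrt a-\gamma$ is positive and satisfies $z^2+2\gamma z=\kappa$. In particular, $z<1/2$.

For a scale $\rho>0$, choose the following resistances and flows.

| Edge | Resistance | Flow |
|---|---|---|
| $(v,w)$ | $\rho(1+\kappa)$ | $Az$ |
| $(w,w')$ | $\rho(\gamma-\kappa)/2$ | $A(1+z)$ |
| $(v,w')$ | $\rho(\gamma+\kappa)/2$ | $A(1-z)$ |

All entries are positive, and the flows satisfy conservation. They belong to a state because

$$(1+\kappa)z^2+\tfrac{\gamma-\kappa}2(1+z)^2-\tfrac{\gamma+\kappa}2(1-z)^2=z^2+2\gamma z-\kappa=0 .$$

Since $1+z=1-\gamma+\beta\sqrt a$, the drop on $(w,w')$ is

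$$\rho A^2\,\tfrac{\gamma-\kappa}2\bigl((1-\gamma)^2+\beta^2a\bigr)+\rho A^2(\gamma-\kappa)(1-\gamma)\beta\,\sqrt a .$$

Set $\rho=c/\bigl(A^2(\gamma-\kappa)(1-\gamma)\beta\bigr)$, which is positive because $1-\gamma$ has the sign of $c$. Let $\alpha$ be the first summand. ∎

**Theorem 4** (restated)**.** *Booking Feasibility on cacti is solvable in polynomial time with an oracle for Sum of Square Roots. Conversely, Sum of Square Roots has a polynomial-time many-one reduction to Booking Feasibility on cacti whose blocks are triangles.*

*Proof.* We start with the algorithm. By Lemmas 1 and 9, it suffices to decide, for each pair $s\ne t$ and each nonempty $\mathcal N_j$, whether

$$\Delta_{jj}>\theta_j,\qquad\text{where }\ \theta_j=\pi_s^+-\pi_t^--\sum_{i\ne j}\Delta_{ij}.$$

For $i\ne j$, the block $B_i$ has fixed rational loads. If it is an edge, then $\Delta_{ij}$ is rational. If it is a cycle, orient it cyclically. Its flows have the form $z+z_e$ with known rationals $z_e$, where $z$ is the zero of

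$$\sum_{e\in B_i}r_e(z+z_e)|z+z_e| .$$

This function is strictly increasing and piecewise quadratic. Evaluating it at the breakpoints $-z_e$ identifies the piece that contains its zero. We solve the equation on that piece and obtain $\Delta_{ij}=\alpha_i+\beta_i\sqrt{a_i}$ with rationals $\alpha_i,\beta_i$ and a positive integer $a_i$. Thus $\theta_j$ is an explicit rational combination of $O(n)$ square roots.

The block $B_j$ has cycle rank at most one. Apply Lemma 7 to it and eliminate $x$ from each system by Lemma 4. In polynomial time, we obtain a quantifier-free formula for $\Delta_{jj}>\theta$ whose polynomials in $\theta$ have degree bounded by an absolute constant. Substituting $\theta_j$ into one of these polynomials and expanding gives a rational combination of $n^{O(1)}$ square roots of integers, with all numbers of polynomial length. After clearing denominators, two oracle calls determine its sign. We can therefore evaluate the formula at $\theta_j$.

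For the converse, consider a sum $\sum_{i=1}^gc_i\sqrt{a_i}$, where we may assume that $g\ge1$ and that all $c_i$ are nonzero. Form a chain of triangles $w_{i-1},v_i,w_i$, and take the resistances and the number $\alpha_i$ from Lemma 10 with $(c,a,A)=(c_i,a_i,2^{i-1})$. Let $s=w_0$ be an entry with $u_s=1$, let $v_i$ be an entry with $u_{v_i}=2^{i-1}$, and let $t=w_g$ be an exit with $l_t=-2^g$. All other vertices are inner vertices. The capacities of the entries sum to $2^g$, so using every capacity in full gives a nomination $b^*$.

We claim that $b^*$ attains $\Delta(s,t)$. By Lemma 6, it suffices to show this for smooth laws. Suppose that a maximizer has $b_v<u_v$ at some entry $v$. Lemmas 5 and 8 give $\lambda_t<\lambda_v\le\mu$, and hence $b_t=-2^g$. Balance then forces every entry to its upper bound, a contradiction.

Under $b^*$, the $i$th triangle receives $2^{i-1}$ units at each of $w_{i-1}$ and $v_i$. Therefore

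$$\Delta(s,t)=\sum_i\alpha_i+\sum_ic_i\sqrt{a_i}.$$

Isolate the pair $s,t$ with the bound $\theta=\sum_i\alpha_i$. The booking is feasible if and only if $\sum_ic_i\sqrt{a_i}\le0$. ∎

## 7 W[1]-hardness parameterized by the cycle rank

We reduce from *List Sum*. Its input consists of finite sets $X_1,\dots,X_p$ of nonnegative integers and an integer $T\ge0$, and the question is whether one can pick an element of each set so that the sum is $T$. We recall two standard lower bounds.

First, List Sum is W[1]-hard parameterized by $p$. Take an instance of Multicolored Clique [6] with $\ell$ colors and vertices $1,\dots,\nu$. Write numbers in base $2\nu+1$, with one digit for each ordered pair of distinct colors.

- For each color $i$, create a set with one number for each vertex $v$ of that color. This number has digit $v$ in all positions $(i,j)$.
- For each pair of colors $i<j$, create a set with one number for each edge $vw$ whose ends have colors $i$ and $j$, respectively. This number has digit $\nu-v$ in position $(i,j)$ and digit $\nu-w$ in position $(j,i)$.

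All other digits are zero, and all digits of $T$ equal $\nu$. No carries occur, so the solutions correspond to multicolored cliques. Here $p=\ell+\binom\ell2$.

Second, under the Exponential Time Hypothesis, Subset Sum with $\nu$ numbers of $O(\nu)$ bits cannot be solved in time $O(2^{\varepsilon\nu})$ for some $\varepsilon>0$. This follows from sparsification [10] and the usual reduction from 3-SAT. Split the numbers into $p$ groups of nearly equal size, and let $X_i$ be the set of subset sums of the $i$th group. The resulting instance has length $L=2^{O(\nu/p)}\operatorname{poly}(\nu)$. An algorithm for List Sum with running time $f(p)L^{o(p)}$ would give a contradiction for a sufficiently large constant $p$.

The next lemma supplies the resistances of our paths. It is a case of the known positivity of minimum-energy weights for convex decreasing kernels; see Alfonsi, Schied, and Slynko [1]. We include a direct proof.

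**Lemma 11.** *Let $X=\{x_1<\dots<x_N\}$ be a set of at least two integers in $[0,W]$, where $W$ is an integer, and let $H=2W$. One can compute in polynomial time positive rationals $r_1,\dots,r_N$ such that*

$$P(y)=\sum_{j=1}^Nr_j\bigl(H-|y-x_j|\bigr)^2$$

*equals $1$ at every point of $X$. With $R=\sum_jr_j$, we then have $R\ge1/(4W^2)$ and*

$$
P(y)\le1-\tfrac R2\operatorname{dist}(y,X)\qquad\text{for all }y\in[x_1,x_N].
\tag{4}
$$

*Proof.* For a nonzero vector $r\ge0$, call $x_j$ *active* if $r_j>0$. On $[0,W]$, the function $P$ is strictly increasing before the first active point and strictly decreasing after the last. Between consecutive active points it is a quadratic with leading coefficient $R>0$. Consequently, if $P$ takes a common value $\omega$ at all active points, then $P(x_j)<\omega$ at every inactive point.

Let $\Gamma$ be the symmetric matrix with entries $(H-|x_i-x_j|)^2$, so that $P(x_j)=(\Gamma r)_j$. Minimize $r^{\mathsf T}\Gamma r$ over the vectors $r\ge0$ with sum one, and let $\omega>0$ be the minimum. The first-order conditions give $(\Gamma r)_j\ge\omega$ for all $j$, with equality at the active points. By the preceding paragraph, all points are active.

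After scaling, we see that the linear system $\Gamma r=(1,\dots,1)^{\mathsf T}$, $r\ge0$, is feasible. Linear programming finds a rational solution in polynomial time. By the first paragraph, this solution is positive as well.

We have $1=P(x_1)\le4W^2R$. On $[x_j,x_{j+1}]$, the function $P$ is a quadratic with leading coefficient $R$ and value $1$ at both ends. It therefore equals $1-R(y-x_j)(x_{j+1}-y)$. The smaller of the two factors is $\operatorname{dist}(y,X)$, and the larger is at least $1/2$. This proves (4). ∎

**Theorem 2** (restated)**.** *The complement of Booking Feasibility is W[1]-hard parameterized by the cycle rank $k$, even on networks that consist of internally disjoint $s$-$t$-paths with pendant vertices. Unless the Exponential Time Hypothesis fails, the problem has no algorithm with running time $f(k)L^{o(k)}$ for any function $f$.*

*Proof.* We give a polynomial-time reduction from List Sum to the complement of Booking Feasibility with cycle rank $p-1$. Both claims then follow from the lower bounds above.

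By adding the useless elements $T+1$ and $T+2$, we may assume that each set has at least two elements. Let $W$ be the largest number in the instance, and put

$$H=2W,\qquad \eta=\frac1{13Wp^2},\qquad \theta=1-\frac{\eta}{4W}.$$

*Construction.* For each set $X_i=\{x_1<\dots<x_N\}$, create an $s$-$t$-path with $N$ edges, oriented towards $t$. Its $j$th edge has the resistance $r_j$ from Lemma 11. We write $P_i$ and $R_i$ for the function and the sum in that lemma. The vertex between edges $j$ and $j+1$ is an inner vertex. Attach to it one pendant entry and one pendant exit, each of capacity $x_{j+1}-x_j$, by edges of resistance $1$. Make $s$ an entry and $t$ an exit with the positive capacities

$$u_s=pH-T+\sum_i\min X_i,\qquad -l_t=pH+T-\sum_i\max X_i .$$

Finally, isolate the pair $s,t$ with the bound $\theta$. We show that $\Delta(s,t)>\theta$ if and only if the List Sum instance has a solution.

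*From a solution to a large drop.* Let $y_i\in X_i$ satisfy $\sum_iy_i=T$. On the $i$th path, give the $j$th edge the flow $H-|x_j-y_i|$, which is positive. Consecutive flows differ by at most $x_{j+1}-x_j$, so the pendant vertices can supply or absorb the differences. The total flow leaving $s$ is $u_s$, and the total flow reaching $t$ is $-l_t$. The drop along the $i$th path is $P_i(y_i)=1$. As all paths have the same drop, the flows belong to a state. Hence $\Delta(s,t)\ge1>\theta$.

*From a large drop to a solution.* Consider a nomination with drop $\delta>\theta$. Let $q_1,\dots,q_N$ be the flows on the $i$th path. The pendant capacities ensure that $|q_j-q_{j'}|\le|x_j-x_{j'}|$ for all $j,j'$. Define a height $h_i$ and a position $y_i$ by

$$q_1=h_i-(y_i-x_1),\qquad q_N=h_i-(x_N-y_i).$$

Since $|q_N-q_1|\le x_N-x_1$, we have $y_i\in[x_1,x_N]$. Comparing $q_j$ with $q_1$ and with $q_N$ gives

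$$
q_j\le h_i-|x_j-y_i|\qquad\text{for all }j.
\tag{5}
$$

The capacities of $s$ and $t$ give $\sum_i(h_i-y_i)\le pH-T$ and $\sum_i(h_i+y_i)\le pH+T$. Equivalently,

$$
\Bigl|\sum_iy_i-T\Bigr|\le pH-\sum_ih_i .
\tag{6}
$$

We first show that all heights are close to $H$. Each number $z=H-|x_j-y_i|$ lies in $[W,2W]$. As $p\eta\le1\le W$, it satisfies

$$
(z-\eta)^2\le z^2-W\eta,\qquad (z+p\eta)^2\le z^2+5Wp\eta .
\tag{7}
$$

Also, $\theta\ge1-R_iW\eta$, because $R_i\ge1/(4W^2)$. If $h_i\le H-\eta$, then (4), (5), (7), and the monotonicity of the Weymouth law give

$$\delta\le P_i(y_i)-R_iW\eta\le1-R_iW\eta\le\theta,$$

a contradiction. Thus $h_i>H-\eta$ for all $i$. By (6), the heights sum to at most $pH$. It follows that $h_i<H+p\eta$ for all $i$, and that $|\sum_iy_i-T|<p\eta$.

We next show that each position is close to an element of its set. Using (4), (5), and (7) once more, we obtain

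$$1-R_iW\eta\le\theta<\delta\le1-\tfrac{R_i}2\operatorname{dist}(y_i,X_i)+5R_iWp\eta .$$

Hence $\operatorname{dist}(y_i,X_i)<12Wp\eta$. Let $x^{(i)}$ be an element of $X_i$ nearest to $y_i$. Then

$$\Bigl|\sum_ix^{(i)}-T\Bigr|<12Wp^2\eta+p\eta\le1 .$$

The left side is an integer, so it is zero. The elements $x^{(i)}$ solve the List Sum instance. ∎

## 8 Conclusion

We have shown that bookings can be validated exactly in polynomial time for every fixed cycle rank, with an exponent of optimal order under the Exponential Time Hypothesis. On cacti, the only remaining difficulty is the comparison of sums of square roots. Our hard instances contain large $K_{2,p}$ minors, whereas our algorithms need blocks of small cycle rank. Outerplanar networks fall between these two cases, and we leave open whether their worst-case drops can be computed to $p$ bits in polynomial time.
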